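\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rdown}[1]{\lfloor #1 \rfloor}

\title{A short proof of the SLE$_4$ scaling limit\\ for a Laplacian growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Higgs's theorem that the aggregation model
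ALE$(0,\eta)$, with slit particles, $\eta<-2$ and a very small
regularisation parameter, has radial SLE$_4$ as its small-particle limit.

The main task is to rule out attachment anywhere other than the base of the
latest particle. The original proof does this by locating and estimating the
singularities left by all the earlier particles. We use Littlewood's
subordination principle instead, which bounds their combined weight in terms
of the normalising factor of the previous step. What remains is one local
calculation and Donsker's theorem. The argument also needs only doubly,
rather than triply, exponential decay of the regularisation parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Conformal aggregation}

Diffusion-limited aggregation \cite{ws} and the Eden model \cite{eden} build
a random cluster on a lattice, one site at a time. Hastings and Levitov
\cite{hl} proposed lattice-free versions in the plane, in which adding a
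particle means composing with a conformal map. We recall this construction
for particles which are radial slits.

Write $\CC_\infty$ for the Riemann sphere and
$\Delta=\{|z|>1\}\cup\{\infty\}$. The function $J(z)=z+2+1/z$ maps $\Delta$
conformally onto $\CC_\infty\setminus[0,4]$.

\begin{definition}
Given a \emph{capacity} $\cc>0$, let $d>0$ solve $J(1+d)=4e^{\cc}$. The
\emph{slit map} is the conformal bijection
$f\colon\Delta\to\Delta\setminus(1,1+d]$ determined by
\begin{equation}\label{eq:slit}
 J(f(z))=e^{\cc}J(z).
\end{equation}
It satisfies $f(z)=e^{\cc}z+O(1)$ at $\infty$. The base $1$ of the slit has
two preimages $e^{\pm i\beta}$ on the unit circle, where $\beta\in(0,\pi)$
and $\cos(\beta/2)=e^{-\cc/2}$. In particular $\beta^2/\cc\to4$ as
$\cc\to0$.
\end{definition}

\begin{definition}
For angles $\theta_1,\theta_2,\dotsc$, put
$f_n(z)=e^{i\theta_n}f(e^{-i\theta_n}z)$ and
\[
 \Phi_0(z)=z,\qquad \Phi_n=\Phi_{n-1}\circ f_n,\qquad
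 K_n=\CC_\infty\setminus\Phi_n(\Delta).
\]
We call $K_n$ the \emph{cluster}, and $e^{i(\theta_n\pm\beta)}$ the
\emph{basepoints} of the $n$th particle.
\end{definition}

The Schwarz lemma, applied to $w\mapsto1/f_n(1/w)$, gives
\begin{equation}\label{eq:schwarz}
 |f_n(z)|\geq|z|,\qquad z\in\Delta.
\end{equation}

\subsection{Aggregate Loewner evolution}

The family ALE$(\alpha,\eta)$ is due to Sola, Turner and Viklund \cite{stv}.
We only need the case $\alpha=0$, in which every particle has capacity $\cc$.
Let $\T=\R/2\pi\Z$.

\begin{definition}
Fix $\eta\in\R$ and a \emph{regularisation parameter} $\sigma>0$. In the
ALE$(0,\eta)$ process, $\theta_1=0$ and the conditional density of
$\theta_{n+1}$ given $\theta_1,\dotsc,\theta_n$ is
\[
 h_{n+1}(\theta)=\frac{|\Phi_n'(e^{\sigma+i\theta})|^{-\eta}}{Z_n},
 \qquad
 Z_n=\int_\T|\Phi_n'(e^{\sigma+i\theta})|^{-\eta}\dd\theta.
\]
We regard the angles as real numbers by taking
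$\theta_{n+1}\in(\theta_n-\pi,\theta_n+\pi]$.
\end{definition}

Choosing $\theta_1$ uniformly would only rotate the whole process.

The small-particle limit depends on both $\eta$ and $\sigma$. It is a disc
for $\eta=0$ \cite{nt}, and more generally for $\eta\leq1$ when $\sigma$ is
not too small \cite{nst}. For $\eta>1$ and small $\sigma$ growth takes place
at the tips, which gives a single slit \cite{stv} or, if several slits are
present initially, the Laplacian path model \cite{higgs-tip}. Higgs
\cite{higgs} discovered that for $\eta<-2$ and very small $\sigma$ growth
takes place at the base of the latest particle, and that the limit is
SLE$_4$.

\subsection{Our results}

We give a new proof of the main results of \cite{higgs}. Fix $T>0$ and
$\eta<-2$, let $N=\rdown{T/\cc}$, and suppose that $\sigma=\sigma(\cc)$
satisfies
\begin{equation}\label{eq:sigma}
 0<\sigma\leq\exp(-5^N)\quad\text{for all sufficiently small }\cc.
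\end{equation}
The assumption in \cite{higgs} is $\sigma\leq\cc^{2^{2^{1/\cc}}}$. This
implies \eqref{eq:sigma} for every $T$, since
$2^{2^{1/\cc}}\geq5^{T/\cc}$ for small $\cc$.

\begin{proposition}\label{prop:driver}
Let $\eta<-2$ and assume \eqref{eq:sigma}. Set $D=\cc^{9/2}\sigma^{1/2}$ and
\[
 \tau_D=\inf\Bigl\{n\geq2:\min_\pm|\theta_n-(\theta_{n-1}\pm\beta)|>D\Bigr\}.
\]
Then $\PP[\tau_D\leq N+1]=O(\cc^3)$ as $\cc\to0$. Moreover, the process
$\xi^{\cc}_t=\theta_{\rdown{t/\cc}+1}$ converges in distribution in the
Skorokhod space $D[0,T]$ to $2B$, where $B$ is a standard Brownian motion.
\end{proposition}

\begin{theorem}\label{thm:main}
Let $\eta<-2$ and assume \eqref{eq:sigma}. As $\cc\to0$, the
$\mathrm{ALE}(0,\eta)$ cluster $K_N$ converges in distribution, for the
Carath\'eodory topology, to the radial $\mathrm{SLE}_4$ cluster of capacity
$T$.
\end{theorem}

\subsection{Loewner's equation and SLE}

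The passage from angles to clusters is standard; see \cite{lawler} for
background. A c\`adl\`ag \emph{driving function} $\xi\colon[0,T]\to\R$
determines conformal maps $\varphi^\xi_t$ of $\Delta$, depending continuously
on $t$, through Loewner's equation
\[
 \partial_t\varphi^\xi_t(z)=(\varphi^\xi_t)'(z)\,V(z,e^{i\xi_t}),\qquad
 \varphi^\xi_0(z)=z,\qquad V(z,\zeta)=z\,\frac{z+\zeta}{z-\zeta}.
\]
The cluster of capacity $t$ is $\CC_\infty\setminus\varphi^\xi_t(\Delta)$.
Taking $\xi=2B$ defines radial SLE$_4$, and taking $\xi=\xi^{\cc}$ gives
$\varphi^\xi_{n\cc}=\Phi_n$. Carath\'eodory convergence of clusters is
equivalent to locally uniform convergence of their maps in $1<|z|<\infty$.

We will use the following well-known continuity property (compare
\cite{js}, and \cite{bauer} for random walk drivers in the half-plane).

\begin{lemma}\label{lem:loewner}
If $\xi^k\to\xi$ uniformly on $[0,T]$ and $t_k\to T$ with $t_k\leq T$, then
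$\varphi^{\xi^k}_{t_k}\to\varphi^\xi_T$ locally uniformly in
$1<|z|<\infty$.
\end{lemma}

\begin{proof}
By the method of characteristics $\varphi^\xi_t(z)=u_t$, where $u_0=z$ and
$\dot u_s=V(u_s,e^{i\xi_{t-s}})$. The modulus $|u_s|$ increases with $s$, and
$V(u,\zeta)=u+2\zeta+2\zeta^2/(u-\zeta)$ is Lipschitz on
$\{|u|\geq r,\ |\zeta|=1\}$ for each $r>1$. Gr\"onwall's inequality therefore
gives
$|\varphi^{\xi^k}_t(z)-\varphi^\xi_t(z)|\leq C(r,T)\|\xi^k-\xi\|_\infty$
for $t\leq T$ and $|z|\geq r$. Now use the continuity of
$t\mapsto\varphi^\xi_t$.
\end{proof}

\subsection{Structure of paper}

As in \cite{higgs}, everything rests on the fact that, before time $\tau_D$,
each step of the angle sequence is almost a fair choice between $+\beta$ and
$-\beta$. Let $I_n^\pm(r)\subset\T$ be the closed arc of half-length $r$
centred at $\theta_n\pm\beta$, and let
$F_n=\T\setminus(I_n^+(D)\cup I_n^-(D))$.

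\begin{theorem}\label{thm:step}
Let $\eta<-2$ and assume \eqref{eq:sigma}. There is a constant
$A=A(\eta,T)$ such that, for all sufficiently small $\cc$ and all
$1\leq n\leq N$, on the event $\{n<\tau_D\}$ we have
\[
 \int_{F_n}h_{n+1}(\theta)\dd\theta\leq A\cc^4
 \qquad\text{and}\qquad
 \left|\int_{I_n^\pm(D)}h_{n+1}(\theta)\dd\theta-\frac12\right|\leq A\cc^3.
\]
\end{theorem}

In Section~\ref{sec:distortion} we find an asymptotic formula for
$|\Phi_n'|$ near the two newest basepoints, and in Section~\ref{sec:newest}
we integrate it. This part follows an idea of Higgs
\cite[Sections 2 and 3]{higgs}: the stopping time $\tau_D$, the use of two
scales $D$ and $L$, and the description of $\Phi_n$ as an iterated square
root all come from there. In \cite{higgs} the derivative is determined up to
a factor exponential in $n$, and a separate argument compares the two
basepoints. We keep the exact constant, so that no comparison is needed.

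The main simplification is in Section~\ref{sec:away}, which deals with the
rest of the circle. In \cite[Section 4]{higgs} this region is divided into
regular points and neighbourhoods of $n-1$ older singularities, which must be
located, separated from the newest ones and estimated in turn. We treat the
whole region at once. There the factor $f_n'$ in
$\Phi_n'=(\Phi_{n-1}'\circ f_n)f_n'$ is not too large, and by Littlewood's
subordination principle \cite{littlewood} the other factor contributes at
most $Z_{n-1}$ to the integral. Since $Z_{n-1}$ is far smaller than the
weight of the newest basepoints, this is enough.

In Section~\ref{sec:proofs} we deduce Theorem~\ref{thm:step} by induction.
Proposition~\ref{prop:driver} then follows by direct comparison with a simple
random walk, in place of the invariance principle for near-martingales used
in \cite{higgs}. No estimate from \cite{higgs} or \cite{stv} is assumed.

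\subsection{Table of notation}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
$\nu=-\eta>2$ & the exponent in the attachment density\\
$\rho=4\tan(\beta/2)=4\sqrt{e^{\cc}-1}$ & the unit of length near a basepoint\\
$D=\cc^{9/2}\sigma^{1/2}$ & the error allowed in one step\\
$L=\cc^{10\cdot2^N}$ & the range of the local estimates\\
$\mu_n(E)=\int_E|\Phi_n'(e^{\sigma+i\theta})|^\nu\dd\theta$
 & the weight of $E\subseteq\T$, so that $Z_n=\mu_n(\T)$
\end{tabular}
\end{center}

From now on $\cc$ is sufficiently small, and the constants in $O(\cdot)$
depend only on $\nu$ and $T$. In particular they do not depend on $n$,
$\sigma$ or the angles. Since $\log(1/L)=10\cdot2^N\log(1/\cc)$, assumption
\eqref{eq:sigma} shows that for any fixed $\gamma>0$ and small $\cc$,
\begin{equation}\label{eq:scales}
 \sigma^{2^{-N}}\leq\exp\bigl(-(5/2)^N\bigr)\leq L^\gamma.
\end{equation}
We also have $\sigma\leq D\leq L\leq\cc^4$ and $4\cc^{1/2}\leq\rho\leq1$.

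\section{Distortion near a basepoint}\label{sec:distortion}

If lengths are measured in units of $\rho$, a single slit map acts on small
distances from a basepoint by $x\mapsto x^{1/2}$.

\begin{lemma}\label{lem:slit}
Let $1<|z|\leq2$ and $\delta=\min_\pm|z-e^{\pm i\beta}|$. Then
$|f'(z)|=O(1/\delta)$. If moreover $x=\delta/\rho\leq\cc^8$, then
\[
 |f(z)-1|=\rho\,x^{1/2}e^{O(\cc^4)}
 \qquad\text{and}\qquad
 |f'(z)|=\tfrac12\,x^{-1/2}e^{O(\cc^4)}.
\]
\end{lemma}

\begin{proof}
Let $q(z)=(z-e^{i\beta})(z-e^{-i\beta})=z(J(z)-4e^{-\cc})$. We have
\begin{equation}\label{eq:identities}
 \frac{(f(z)-1)^2}{f(z)}=e^{\cc}\,\frac{q(z)}{z},
 \qquad
 \left(\frac{zf'(z)}{f(z)}\right)^2=\frac{(z-1)^2}{q(z)}.
\end{equation}
The first identity is \eqref{eq:slit} with $4$ subtracted from each side. The
second, which is also in \cite[Lemma 4]{stv}, follows by differentiating
\eqref{eq:slit} and using $(zJ'(z))^2=J(z)(J(z)-4)$. Since
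$|f(z)|\leq3+e^{\cc}|J(z)|=O(1)$ and $|q(z)|\geq\delta^2$, we get
$|f'(z)|=O(1/\delta)$.

Now let $x\leq\cc^8$. As $|e^{i\beta}-e^{-i\beta}|=e^{-\cc}\rho$ and
$|e^{\pm i\beta}-1|=\frac12e^{-\cc/2}\rho$, the triangle inequality gives
\[
 |z|=e^{O(\cc^8)},\qquad
 |q(z)|=e^{-\cc}\rho^2x\,e^{O(\cc^8)},\qquad
 |z-1|=\tfrac12e^{-\cc/2}\rho\,e^{O(\cc^8)}.
\]
The first identity now shows that $|f(z)-1|=O(\cc^4)$, and so
$|f(z)|=e^{O(\cc^4)}$. Substituting these values into \eqref{eq:identities}
gives both formulae.
\end{proof}

Before time $\tau_D$, the map $f_k$ sends points near its own basepoints to
points near a basepoint of $f_{k-1}$, so the lemma can be iterated.

\begin{proposition}\label{prop:local}
Let $1\leq n\leq N$ and $n<\tau_D$. If $|z|=e^\sigma$ and
$x=\rho^{-1}\min_\pm|z-e^{i(\theta_n\pm\beta)}|\leq\cc^{9\cdot2^N}$, then
\[
 |\Phi_n'(z)|=2^{-n}x^{-(1-2^{-n})}e^{O(\cc^3)}.
\]
\end{proposition}

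\begin{proof}
Put $z_n=z$, and for $1\leq k\leq n$ let $z_{k-1}=f_k(z_k)$ and
$x_k=\rho^{-1}\min_\pm|z_k-e^{i(\theta_k\pm\beta)}|$. By \eqref{eq:schwarz}
we have $\rho x_k\geq|z_k|-1\geq\sigma$, and hence
\begin{equation}\label{eq:D-small}
 D\leq\cc^4(\rho\sigma)^{1/2}\leq\cc^4\rho\,x_k^{1/2}.
\end{equation}

Suppose that $2\leq k\leq n$ and $x_k\leq\cc^8$. Lemma~\ref{lem:slit} gives
$|z_{k-1}-e^{i\theta_k}|=\rho\,x_k^{1/2}e^{O(\cc^4)}$. Because $k<\tau_D$,
one of the basepoints $e^{i(\theta_{k-1}\pm\beta)}$ lies within $D$ of
$e^{i\theta_k}$. By \eqref{eq:D-small}, its distance from $z_{k-1}$ is also
$\rho\,x_k^{1/2}e^{O(\cc^4)}$. This is $O(\rho\cc^4)$, while the two
basepoints are $e^{-\cc}\rho$ apart, so it is the nearer one to $z_{k-1}$.
Thus, for a constant $C$,
\begin{equation}\label{eq:recursion}
 x_k\leq\cc^8\quad\Longrightarrow\quad
 \bigl|\log x_{k-1}-\tfrac12\log x_k\bigr|\leq C\cc^4.
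\end{equation}
It follows by induction that
\[
 \bigl|\log x_{n-j}-2^{-j}\log x\bigr|\leq2C\cc^4,\qquad 0\leq j\leq n-1.
\]
Indeed, this is trivial for $j=0$. If it holds for $j$, then
$x_{n-j}\leq\cc^9e^{2C\cc^4}\leq\cc^8$, and \eqref{eq:recursion} bounds the
next error by $C\cc^4+\frac12\cdot2C\cc^4$.

In particular Lemma~\ref{lem:slit} applies at each of $z_1,\dotsc,z_n$, and
the chain rule gives
\[
 |\Phi_n'(z)|=\prod_{k=1}^n|f_k'(z_k)|
 =\prod_{j=0}^{n-1}\Bigl(\tfrac12\,x^{-2^{-j-1}}e^{O(\cc^4)}\Bigr)
 =2^{-n}x^{-(1-2^{-n})}e^{O(n\cc^4)}.
\]
Finally, $n\cc^4\leq T\cc^3$.
\end{proof}

\section{The weight of the newest basepoints}\label{sec:newest}

We next show that both of the newest basepoints carry nearly the same
deterministic weight $m_n$, which grows very quickly with $n$. Set
$m_0=Z_0=2\pi$, and for $n\geq1$ let
\[
 p_n=\nu(1-2^{-n}),\qquad
 m_n=2^{-n\nu}\rho^{p_n}\sigma^{1-p_n}\int_\R(1+u^2)^{-p_n/2}\dd u.
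\]
Since $1<\nu/2\leq p_n\leq\nu$, the integral lies between two positive
constants depending only on $\nu$. This section is where we need $\eta<-2$.

\begin{lemma}\label{lem:near}
Let $1\leq n\leq N$ and $n<\tau_D$. For either choice of sign,
\begin{equation}\label{eq:near}
 \mu_n\bigl(I_n^\pm(D)\bigr)=m_n\bigl(1+O(\cc^3)\bigr),\qquad
 \mu_n\bigl(I_n^\pm(L)\setminus I_n^\pm(D)\bigr)=O(\cc^4m_n).
\end{equation}
Furthermore,
\begin{equation}\label{eq:growth}
 L^{-\nu}m_{n-1}=O(\cc^4m_n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=\theta_n\pm\beta+\sigma u$ with $|u|\leq L/\sigma$. The distance
from $e^{\sigma+i\theta}$ to the nearer basepoint is
\[
 |e^{\sigma(1+iu)}-1|=\sigma(1+u^2)^{1/2}e^{O(L)}\leq2L
 \leq\rho\,\cc^{9\cdot2^N}.
\]
So Proposition~\ref{prop:local} gives
\[
 |\Phi_n'(e^{\sigma+i\theta})|^\nu\dd\theta
 =e^{O(\cc^3)}\,2^{-n\nu}\rho^{p_n}\sigma^{1-p_n}(1+u^2)^{-p_n/2}\dd u.
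\]
The integral of $(1+u^2)^{-p_n/2}$ over $|u|>D/\sigma$ is
$O((\sigma/D)^{\nu/2-1})$. This is $O(\cc^4)$, because
$\sigma/D=\cc^{-9/2}\sigma^{1/2}$ is smaller than any fixed power of $\cc$.
Both parts of \eqref{eq:near} follow.

From the definition, $m_0/m_1=O(\rho^{-\nu/2}\sigma^{\nu/2-1})$, and
$m_{n-1}/m_n=O((\sigma/\rho)^{\nu2^{-n}})$ for $n\geq2$. For small $\cc$ we
have $\nu/2-1\geq2^{-N}$, so in both cases
$m_{n-1}/m_n=O(\rho^{-\nu}\sigma^{2^{-N}})$. As $\rho\geq L$, taking
$\gamma=2\nu+1$ in \eqref{eq:scales} shows that this is $O(L^{\nu+1})$. Since
$L\leq\cc^4$, we obtain \eqref{eq:growth}.
\end{proof}

\section{The density away from the newest basepoints}\label{sec:away}

Let $G_n=\T\setminus(I_n^+(L)\cup I_n^-(L))$. The following bound holds for
every sequence of angles, and uses nothing about the shape of $K_{n-1}$.

\begin{lemma}\label{lem:far}
For every $n\geq1$, $\mu_n(G_n)=O(L^{-\nu}Z_{n-1})$.
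\end{lemma}

\begin{proof}
For $\theta\in G_n$, the point $e^{\sigma+i\theta}$ is at distance at least
$2L/\pi$ from both of $e^{i(\theta_n\pm\beta)}$, so
$|f_n'(e^{\sigma+i\theta})|=O(1/L)$ by Lemma~\ref{lem:slit}. Since
$\Phi_n'=(\Phi_{n-1}'\circ f_n)f_n'$, it is enough to show that
\begin{equation}\label{eq:littlewood}
 \int_\T\bigl|\Phi_{n-1}'\bigl(f_n(e^{\sigma+i\theta})\bigr)\bigr|^\nu\dd\theta
 \leq Z_{n-1}.
\end{equation}
This is Littlewood's subordination principle (\cite{littlewood}, see also
\cite[Chapter 1]{duren}), and we recall the classical proof. The function
$\Phi_{n-1}'$ is holomorphic on $\Delta$, including at $\infty$, so
$|\Phi_{n-1}'|^\nu$ is subharmonic. Let $H$ be the harmonic function on
$U=\{|z|>e^\sigma\}\cup\{\infty\}$ with boundary values $|\Phi_{n-1}'|^\nu$.
Then $|\Phi_{n-1}'|^\nu\leq H$ on $\overline U$. By \eqref{eq:schwarz},
$H\circ f_n$ is also harmonic on $U$ and continuous on $\overline U$. Using
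the mean value property twice, the left side of \eqref{eq:littlewood} is at
most
\[
 \int_\T H\bigl(f_n(e^{\sigma+i\theta})\bigr)\dd\theta
 =2\pi H(f_n(\infty))=2\pi H(\infty)=Z_{n-1}.\qedhere
\]
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
We show by induction that $Z_n\leq3m_n$ whenever $0\leq n\leq N$ and
$n<\tau_D$. This is clear for $n=0$. If $Z_{n-1}\leq3m_{n-1}$, then
Lemma~\ref{lem:far} and \eqref{eq:growth} give $\mu_n(G_n)=O(\cc^4m_n)$.
Together with \eqref{eq:near}, this yields
\begin{equation}\label{eq:weights}
 \mu_n(F_n)=O(\cc^4m_n),\qquad
 \mu_n\bigl(I_n^\pm(D)\bigr)=m_n\bigl(1+O(\cc^3)\bigr).
\end{equation}
These three sets partition $\T$, so $Z_n=2m_n(1+O(\cc^3))$. The implied
constant does not depend on $n$, so for small $\cc$ we have $Z_n\leq3m_n$,
which completes the induction. Dividing \eqref{eq:weights} by
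$Z_n=2m_n(1+O(\cc^3))$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:driver}]
By Theorem~\ref{thm:step}, $\PP[\tau_D=n+1]\leq A\cc^4$ for $1\leq n\leq N$.
Summing gives $\PP[\tau_D\leq N+1]\leq AT\cc^3$.

For $s\in\{-1,1\}^N$, define a path and an event by
\[
 W^s_t=\beta\sum_{n=1}^{\rdown{t/\cc}}s_n,\qquad
 E_s=\bigl\{|\theta_{n+1}-\theta_n-s_n\beta|\leq D
 \text{ for all }1\leq n\leq N\bigr\}.
\]
The events $E_s$ are disjoint because $D<\beta$, and on $E_s$ we have
$\|\xi^{\cc}-W^s\|_\infty\leq ND$, which tends to $0$. The first $n-1$
conditions in $E_s$ imply $n<\tau_D$, so we can apply Theorem~\ref{thm:step}
at each step to get
\[
 \PP[E_s]\geq\bigl(\tfrac12-A\cc^3\bigr)^N\geq2^{-N}(1-2AT\cc^2).
\]
Let $g\colon D[0,T]\to[0,1]$ be uniformly continuous for the Skorokhod
metric. That metric is bounded by the uniform one, so
\[
 \E[g(\xi^{\cc})]\geq\sum_s\PP[E_s]\,g(W^s)-o(1)
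 \geq2^{-N}\sum_sg(W^s)-o(1).
\]
When $s$ is uniform, $W^s$ is a simple symmetric random walk with time step
$\cc$ and space step $\beta$. Since $\beta^2/\cc\to4$, Donsker's theorem
\cite{billingsley} says that it converges in distribution to $2B$. Hence
$\liminf_{\cc\to0}\E[g(\xi^{\cc})]\geq\E[g(2B)]$. Applying this also to $1-g$
gives $\E[g(\xi^{\cc})]\to\E[g(2B)]$, and so $\xi^{\cc}\to2B$ in
distribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any sequence of capacities tending to $0$. By
Proposition~\ref{prop:driver} and Skorokhod's representation theorem
\cite{billingsley}, we may assume that along this sequence $\xi^{\cc}\to2B$
almost surely in $D[0,T]$. The limit is continuous, so the convergence is
uniform. As $N\cc\to T$, Lemma~\ref{lem:loewner} shows that almost surely
$\Phi_N=\varphi^{\xi^{\cc}}_{N\cc}\to\varphi^{2B}_T$ locally uniformly. This
is Carath\'eodory convergence of $K_N$ to the radial SLE$_4$ cluster of
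capacity $T$.
\end{proof}

\end{document}
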